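# Spherical $m$-stiff configurations do not exist for $m\ge 6$ and $d\ge 3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $m$-stiff configuration is a spherical $(2m-1)$-design in $S^{d-1}$ that lies on $m$ parallel hyperplanes. We prove the conjecture of Bannai, Kurihara and Nozaki that none exists when $d\ge3$ and $m\ge6$. This determines all pairs $(d,m)$ for which such a configuration exists. The proof uses no computer calculation. We also show that, uniformly in $d\ge3$, only $O(3^{\log^*m})$ of the $m$ Gauss–Gegenbauer weights can be rational. As an application, there is no tight Euclidean design of odd strength $t\ge13$ on two concentric spheres in dimension $d\ge3$.

## 1. Introduction

A finite nonempty set $Y\subset S^{d-1}$ is a *spherical $t$-design* if every polynomial of degree at most $t$ has the same average over $Y$ as over $S^{d-1}$. It is *$m$-stiff* if it is a $(2m-1)$-design and, for some $z\in S^{d-1}$, the inner products $\langle z,y\rangle$, $y\in Y$, take at most $m$ values.

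Let $\mu_d$ be the probability measure on $[-1,1]$ proportional to $(1-x^2)^{(d-3)/2}dx$. Let $G_m$ be its monic orthogonal (Gegenbauer) polynomial of degree $m$, with zeros $x_1<\dots<x_m$. Let $\lambda_1,\dots,\lambda_m$ be the corresponding Gauss quadrature weights, or Christoffel numbers. Borodachov proved that an $m$-stiff configuration in $S^{d-1}$ exists if and only if all the $\lambda_i$ are rational ([Bo]; see [BKN, Theorem 3.1]).

### Previous results

Bannai, Kurihara and Nozaki [BKN] determined the dimensions in which $m$-stiff configurations exist for $m\le5$. For $d\ge3$ and $m\ge6$ they proved non-existence in the following ranges:

* for fixed $m$ and sufficiently large $d$, using a result of Bannai and Bannai [BB14];
* for fixed $d$ and sufficiently large $m$;
* with computer assistance, for $6\le m\le10$, for $d\le120$, and for odd $d\le1999$.

They conjectured non-existence for all $d\ge3$ and $m\ge6$.

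More recently, Deng [De] proved that $G_m$, with any factor $x$ removed, is irreducible when $d=3$. Nguyen-Dang [Ng] proved the same for $d=2r+3$ when $\lfloor m/2\rfloor\ge\max\{100r,1000\}$, and also when $\lfloor m/2\rfloor\ge\max\{8r,M_0\}$ for an absolute constant $M_0$. These theorems concern odd $d$ that is small compared with $m$. To my knowledge, the conjecture was not known in all dimensions for any $m\ge11$.

### New results

**Theorem 1.** *Let $d\ge3$ and $m\ge6$. Then $G_m$ has a zero whose square is irrational, and there is no $m$-stiff configuration in $S^{d-1}$.*

Regular polygons settle the case $d=2$, and [BKN] settles $m\le5$. We therefore obtain the full classification.

**Corollary 2.** *Let $d\ge2$ and $m\ge1$. An $m$-stiff configuration in $S^{d-1}$ exists if and only if one of the following holds:*

1. *$d=2$ or $m\le3$;*
2. *$m=4$ and $6(d+1)(d+2)$ is a square;*
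3. *$m=5$ and $10(d+1)(d+4)$ is a square.*

Theorem 1 says that at least one weight is irrational. For large $m$, almost all of them are, whatever the dimension. Put $t_0=1$ and $t_{k+1}=2^{t_k}$, and let $\log^*m$ be the least $k$ with $m\le t_k$. The function $3^{\log^*m}$ grows more slowly than every fixed iterate of the logarithm.

**Theorem 3.** *Let $d\ge3$ and $m\ge2$, and let $K\subset\mathbb C$ be a number field of degree $D$. Then*
$$\#\{i:\lambda_i\in K\}\le 6\cdot4^{D}\cdot3^{\log^*m}.$$
*In particular, $[\mathbb Q(\lambda_1,\dots,\lambda_m):\mathbb Q]\ge\frac12\log_2m-O(\log^*m)$, with an absolute implied constant.*

The next consequence concerns Euclidean designs, whose definition is recalled in Section 8. The results of [BB14] bound $d$ in terms of $t$ in this situation.

**Corollary 4.** *For $d\ge3$ and odd $t\ge13$, there is no tight Euclidean $t$-design on two concentric spheres of positive radii in $\mathbb R^d$.*

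### Method

As in [BD], [BB14] and [BKN], we study the polynomial of degree $n=\lfloor m/2\rfloor$ whose roots are the numbers $x_i^{-2}$, using Newton polygons. The additional input is its differential equation, which we use in two ways.

First, it keeps the roots $p$-adically apart. This is the classical Taylor estimate for $p$-adic differential equations. Similar estimates are used in [Ng] for Kaneko–Zagier polynomials.

Second, it gives Stieltjes' electrostatic relations among the roots. The main step is to read these relations $2$-adically. They show that, for $n\ge3$, the polynomial can split over $\mathbb Q_2$ only if $n=3$ or $n=5$, regardless of $d$. The prime $3$ then excludes $n=5$, and a theorem of Nagell excludes $n=3$.

### Conventions

We write $v_p$ for the valuation on $\overline{\mathbb Q}_p$ with $v_p(p)=1$. The *Newton polygon* of $\sum_{r=0}^n(-1)^ra_rX^{n-r}$, where $a_0=1$ and $a_n\ne0$, is the lower convex hull of the points $(r,v_p(a_r))$. An edge of slope $\sigma$ and horizontal length $\ell$ corresponds to exactly $\ell$ roots of valuation $\sigma$. A polynomial *splits* over a field if it is a product of linear factors there.

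From now on $d\ge3$ and $m\ge2$.

## 2. Reduction to a polynomial

The following lemma is essentially contained in [Bo] and [BKN, Lemma 2.1].

**Lemma 5.** *We have $\mathbb Q(\lambda_i)=\mathbb Q(x_i^2)$ for every $i$. If an $m$-stiff configuration in $S^{d-1}$ exists, then every $x_i^2$ is rational.*

*Proof.* By [Sz, (3.4.8) and (15.3.1)], there is a constant $C>0$, independent of $i$, such that
$$\lambda_i^{-1}=\sum_{k=0}^{m-1}\frac{G_k(x_i)^2}{\int G_k^2\,d\mu_d}=C(1-x_i^2)G_m'(x_i)^2 .$$
The measure $\mu_d$ is symmetric and has rational moments. So the first expression equals $R(x_i^2)$ for a polynomial $R\in\mathbb Q[t]$ independent of $i$. The second equals $C\Phi(x_i)$, where
$$\Phi=(1-x^2)(G_m')^2+m(m+d-2)G_m^2.$$
The equation $(1-x^2)G_m''-(d-1)xG_m'+m(m+d-2)G_m=0$ gives $\Phi'=2(d-2)x(G_m')^2$. Thus the even function $\Phi$ is strictly increasing on $[0,1]$, and $R$ is injective on the Galois-stable set $\{x_1^2,\dots,x_m^2\}$. Hence an automorphism of $\overline{\mathbb Q}$ fixes $\lambda_i$ if and only if it fixes $x_i^2$.

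Now let $Y$ be $m$-stiff with respect to $z$. The distribution of $\langle z,y\rangle$, $y\in Y$, is a quadrature rule for $\mu_d$ with at most $m$ nodes that is exact in degree $2m-1$. It is therefore the Gauss rule, and its weights are multiples of $1/|Y|$. ∎

Put $n=\lfloor m/2\rfloor$. Let $c=1$ if $m$ is even and $c=3$ if $m$ is odd. For an integer $h$ define
$$S_h(X)=\sum_{r=0}^n(-1)^ru_rX^{n-r},\qquad u_r=\binom nr\prod_{j=0}^{r-1}\frac{h+2j}{c+2j}. \tag{1}$$
Equivalently, $S_h(X)=X^n\,{}_2F_1(-n,h/2;c/2;1/X)$. Pfaff's transformation
$${}_2F_1(-n,\beta;\gamma;t)=(1-t)^n\,{}_2F_1\!\left(-n,\gamma-\beta;\gamma;\tfrac{t}{t-1}\right)$$
gives
$$S_h(X)=(-1)^nS_{c-h}(1-X). \tag{2}$$

Set
$$h_+=d+2n+c-3,\qquad h_-=c-h_+=3-d-2n.$$
The polynomial $G_m(x)$ is a constant multiple of $x^{m-2n}\,{}_2F_1(-n,h_+/2;c/2;x^2)$; see [Sz, §4.7]. So the roots of $S_{h_+}$ are the $n$ numbers $x_i^{-2}$ with $x_i>0$. By (2), the roots of $S_{h_-}$ are the numbers $1-x_i^{-2}$.

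Below, $h$ always denotes $h_+$ or $h_-$. We shall use these facts:

* $S_h$ has $n$ distinct roots, none equal to $0$ or $1$, and every $u_r$ is nonzero.
* $S_{h_+}$ and $S_{h_-}$ split over the same fields.
* Exactly one of $h_+$ and $h_-$ is even.

By Lemma 5, Theorem 1 amounts to showing that $S_h$ does not split over $\mathbb Q$ when $n\ge3$.

## 3. Two consequences of the differential equation

The recurrence $(r+1)(c+2r)u_{r+1}=(n-r)(h+2r)u_r$ shows that $S=S_h$ satisfies
$$2X(1-X)S''+\bigl(2-2n-h+(4n+c-4)X\bigr)S'-n(2n+c-2)S=0 .$$
Put
$$W(X)=\frac{X}{2(1-X)},\qquad \delta=2n+c-2-h,\qquad \kappa=n(2n+c-2).$$
The equation becomes
$$X^2S''=\left(n-1+\frac h2-\delta W\right)XS'+\kappa WS. \tag{3}$$

At a root $\xi$ we have
$$\frac{\xi S''(\xi)}{S'(\xi)}=\sum_{\eta\ne\xi}\frac{2\xi}{\xi-\eta}=n-1+\sum_{\eta\ne\xi}\frac{\xi+\eta}{\xi-\eta},$$
where $\eta$ runs over the other roots. Thus (3) gives Stieltjes' relation in the form
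$$\sum_{\eta\ne\xi}\frac{\xi+\eta}{\xi-\eta}=\frac h2-\delta W(\xi). \tag{4}$$

**Lemma 6 (separation).** *Let $p$ be a prime, and let $\xi\in\overline{\mathbb Q}_p$ be a root of $S_h$. Suppose that $v_p(h/2)\ge0$ and $v_p(W(\xi))\ge0$. Then every other root $\eta$ satisfies*
$$v_p(\eta/\xi-1)\le\frac1{p-1}.$$

*Proof.* Let $\mathcal O$ be the valuation ring of $\overline{\mathbb Q}_p$. Put $\omega=W(\xi)$ and $y(z)=S_h(\xi(1+z))$. Then
$$W(\xi(1+z))=\frac{\omega(1+z)}{1-2\omega z}\in\mathcal O[[z]].$$
Under the substitution $X=\xi(1+z)$ we have $XS'=(1+z)y'$ and $X^2S''=(1+z)^2y''$. So (3) reads $y''=Ay'+By$ with $A,B\in\mathcal O[[z]]$. By induction, $y^{(k)}=A_ky'+B_ky$ with $A_k,B_k\in\mathcal O[[z]]$ for all $k\ge2$. Since $y(0)=0$,
$$y(z)=y'(0)\,z\left(1+\sum_{k=2}^nA_k(0)\frac{z^{k-1}}{k!}\right),\qquad y'(0)\ne0.$$
Now $v_p(k!)\le(k-1)/(p-1)$. If $z\ne0$ and $v_p(z)>1/(p-1)$, the bracket is therefore a unit, and $y(z)\ne0$. ∎

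We record the case $p=3$.

**Lemma 7.** *Let $\xi\ne\eta$ be roots of $S_h$ in $\mathbb Q_3$ with $\eta/\xi\in1+3\mathbb Z_3$. Then $\xi\in1+3\mathbb Z_3$. In particular, $S_h$ has at most one root in $-1+3\mathbb Z_3$, and at most two roots in $\mathbb Q_3$ of any given nonzero valuation.*

*Proof.* If $\xi\notin1+3\mathbb Z_3$, then $v_3(1-\xi)=\min\{0,v_3(\xi)\}$, so $v_3(W(\xi))\ge0$. Lemma 6 then gives $v_3(\eta/\xi-1)\le1/2$, a contradiction. ∎

## 4. The prime 2

In this section $v=v_2$, and $h=2b$ is the even member of $\{h_+,h_-\}$. Define
$$T(Z)=2^{-n}S_h(2Z)=\sum_{r=0}^n(-1)^ra_rZ^{n-r},\qquad a_r=\binom nr\frac{b(b+1)\cdots(b+r-1)}{c(c+2)\cdots(c+2r-2)}. \tag{5}$$
The denominators are odd, and $T\equiv Z^n-nbZ^{n-1}\pmod2$. This gives:

**(F1)** All roots of $T$ in $\overline{\mathbb Q}_2$ have valuation at least $0$. Exactly one has valuation $0$ if $nb$ is odd, and none does if $nb$ is even.

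For a root $\alpha$ of $T$, the number $W(2\alpha)=\alpha/(1-2\alpha)$ is therefore integral. Lemma 6 gives:

**(F2)** Distinct roots $\alpha,\beta$ of $T$ satisfy $v(\beta/\alpha-1)\le1$.

Write $\varphi(\rho)=\rho/(1-\rho)$. For the roots of $T$, relation (4) becomes
$$\sum_{\beta\ne\alpha}\frac{\alpha+\beta}{\alpha-\beta}=b-\frac\delta2\,\varphi(2\alpha). \tag{6}$$
The last term has valuation at least $v(\alpha)$.

**Proposition 8.** *Suppose that $n\ge3$ and $T$ splits over $\mathbb Q_2$. Then $n\in\{3,5\}$ and $b$ is odd.*

*Proof.* Partition the roots into *levels* according to their valuation. Call a level *positive* if its valuation is at least $1$, and *deep* if its valuation is at least $2$. By (F1) there is at least one positive level. For a level $\Lambda$, put
$$s(\Lambda)=\#\{\text{roots of larger valuation}\}-\#\{\text{roots of smaller valuation}\}.$$

*Step 1: the terms of (6).* By (F2), two roots in the same level have ratio $\equiv-1\pmod4$. So a level has at most two elements. If $\alpha\ne\beta$ lie in the same level, then $(\alpha+\beta)/(\alpha-\beta)\in2\mathbb Z_2$. For roots in different levels,
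$$\frac{\alpha+\beta}{\alpha-\beta}=\begin{cases}\ \ \,1+2\varphi(\beta/\alpha)\equiv1\pmod4,& v(\beta)>v(\alpha),\\ -1-2\varphi(\alpha/\beta)\equiv-1\pmod4,& v(\beta)<v(\alpha).\end{cases} \tag{7}$$

*Step 2: all positive levels have the same size.* Let $\alpha$ lie in a positive level $\Lambda$. Reducing (6) modulo $2$ gives $n-|\Lambda|\equiv b$. Hence all positive levels have a common size $\ell\in\{1,2\}$, and
$$\ell\equiv n-b\pmod 2. \tag{8}$$

*Step 3: every deep level $\Lambda$ satisfies*
$$s(\Lambda)\equiv b\pmod{4\ell}. \tag{9}$$
For $\ell=1$, this is (6) modulo $4$, by (7).

Let $\ell=2$ and $\Lambda=\{\alpha,\alpha'\}$. Whenever $\rho,\rho'\in\mathbb Q_2$ satisfy $v(\rho)=k\ge1$ and $\rho'/\rho\equiv-1\pmod4$, we have
$$v\bigl(\varphi(\rho)+\varphi(\rho')\bigr)=v(\rho+\rho'-2\rho\rho')\ge\min\{k+2,\,2k+1\}=k+2. \tag{10}$$
Add the relations (6) for $\alpha$ and $\alpha'$. The two terms that involve only $\alpha$ and $\alpha'$ cancel. By (7) and (10), each root $\beta\notin\Lambda$ contributes $2$ modulo $16$ if $v(\beta)>v(\alpha)$, and $-2$ modulo $16$ otherwise.

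On the right side, apply (10) with $\rho=2\alpha$ and $\rho'=2\alpha'$, so that $k\ge3$. It gives $\frac\delta2\bigl(\varphi(2\alpha)+\varphi(2\alpha')\bigr)\in16\mathbb Z_2$. Therefore $2s(\Lambda)\equiv2b\pmod{16}$, which is (9).

*Step 4: $n\le5$.* Suppose that $\Lambda$ and $\Lambda'$ are distinct deep levels with no level between them. Then $|s(\Lambda)-s(\Lambda')|=2\ell$, contrary to (9). So there is at most one deep level, and there are at most two positive levels.

If $\ell=1$, then $nb$ is even by (8), and (F1) gives $n\le2$. Hence $\ell=2$. Now (8) gives $n\equiv b\pmod2$, and (F1) gives $n\le5$.

*Step 5: $n\ne4$.* Suppose $n=4$. By (F1) there is no root of valuation $0$. So there is a level $\{\alpha,\alpha'\}$ of valuation $1$ and a deep level $\{\beta,\beta'\}$. By (9), $b\equiv-2\pmod8$. Since $c(c+2)\equiv3\pmod4$,
$$\frac{a_2}4=\frac{3\,(b/2)(b+1)}{c(c+2)}\equiv1\pmod4 .$$
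On the other hand,
$$a_2=\alpha\alpha'+(\alpha+\alpha')(\beta+\beta')+\beta\beta'\equiv\alpha\alpha'\pmod{16},$$
and $\alpha\alpha'/4=(\alpha/2)^2(\alpha'/\alpha)\equiv-1\pmod4$. This is a contradiction.

Thus $n\in\{3,5\}$, and $b\equiv n\equiv1\pmod2$. ∎

Proposition 8 already proves Theorem 1 for $m=8,9$ and for all $m\ge12$.

## 5. The case $n=5$

**Proposition 9.** *If $n=5$, then $S_h$ does not split over $\mathbb Q_3$.*

*Proof.* Suppose it does, and write $v=v_3$. For $h\in\{h_+,h_-\}$, let $N(h)$ be the number of roots of $S_h$ in $3\mathbb Z_3$. We claim that
$$N(h)\le2,\qquad\text{and}\qquad N(h)=2\ \Longrightarrow\ v(h+6)>v(c+6). \tag{11}$$

For $0\le r\le4$ we have
$$\frac{u_{r+1}}{u_r}=\frac{5-r}{r+1}\cdot\frac{h+2r}{c+2r}.$$
The first factor is one of $5,2,1,\frac12,\frac15$, so it is a $3$-adic unit. If an edge of positive slope of the Newton polygon starts at abscissa $r$, then $v(u_{r+1})>v(u_r)$. Hence
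$$v(h+2r)>v(c+2r)\ge0,$$
and in particular $r\equiv h\pmod3$.

By Lemma 7, each edge of positive slope has length at most $2$. Two consecutive such edges would start at abscissae differing by $1$ or $2$, which is impossible. So there is at most one such edge, and it ends at $5$. If its length is $2$, it starts at $r=3$. This proves (11).

Now count the roots of $S_{h_+}$. There are $N(h_+)$ in $3\mathbb Z_3$. By (2), there are $N(h_-)$ in $1+3\mathbb Z_3$. By Lemma 7, there is at most one in $-1+3\mathbb Z_3$. If $k$ roots have negative valuation, then
$$5\le N(h_+)+N(h_-)+1+k. \tag{12}$$

Suppose $k\ge1$. Then $v(u_k)\le-k$. For $r=1,\dots,5$, the valuations of $c(c+2)\cdots(c+2r-2)$ are
$$0,1,1,1,3\quad(c=1),\qquad\qquad 1,1,1,3,3\quad(c=3).$$
So $k=1$ and $c=3$. Since $u_1=5h_+/3$, we get $3\nmid h_+$, and therefore also $3\nmid h_-$. By (11), $N(h_\pm)\le1$, which contradicts (12).

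Hence $k=0$, and (12) forces $N(h_+)=N(h_-)=2$. Since $(h_++6)+(h_-+6)=c+12$, (11) gives $v(c+12)>v(c+6)$. This is false for both $c=1$ and $c=3$. ∎

## 6. The case $n=3$

This is the case $m\in\{6,7\}$, which [BKN] settles by computing integral points on elliptic curves. We give an independent proof from the following classical result ([Na]; see also [Mo, Chapter 24]).

**Nagell's theorem.** *Let $c\in\{1,3\}$. Let $A>B\ge1$ be coprime squarefree integers with $\gcd(AB,c)=1$. Then $Ax^3+By^3=c$ has at most one solution in nonzero integers. The only exception is $2x^3+y^3=3$, which has exactly the solutions $(1,1)$ and $(4,-5)$.*

**Proposition 10.** *If $n=3$, then $S_h$ does not split over $\mathbb Q$.*

*Proof.* Suppose it does. The coefficients are
$$(u_1,u_2,u_3)=\begin{cases}\bigl(3h,\ h(h+2),\ h(h+2)(h+4)/15\bigr),&c=1,\\[2pt] \bigl(h,\ h(h+2)/5,\ h(h+2)(h+4)/105\bigr),&c=3.\end{cases}$$
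By Proposition 8, the even member of $\{h_+,h_-\}$ is not divisible by $4$.

Let $h\in\{h_+,h_-\}$, and let $p$ be an odd prime with $a=v_p(h)\ge1$. Put $\sigma=v_p(u_3)/3$. We set aside the possibility $(c,p,a)=(3,5,1)$. In every other case the formulas give $v_p(u_1)>\sigma$ and $v_p(u_2)>2\sigma$. All three roots then have valuation $\sigma$, so $\sigma\in\mathbb Z$. With the unit $u=p^{-3\sigma}u_3$, we have
$$p^{-3\sigma}S_h(p^\sigma Z)\equiv Z^3-u\pmod p,$$
and this polynomial splits over $\mathbb F_p$. We go through the primes.

* **$p\ge11$, or $p=7$ and $c=1$.** Here $a=3\sigma$, so $3\mid a$.
* **$p=7$ and $c=3$.** Here $a=3\sigma+1$ and $u\equiv h/7^a\pmod7$. Since $u$ is a cube modulo $7$, we get $h/7^a\equiv\pm1\pmod7$.
* **$p=5$.** The polynomial $Z^3-u$ is separable and has only one root in $\mathbb F_5$, so it does not split. Thus $5\mid h$ occurs only in the case set aside, namely $c=3$ and $a=1$.
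* **$p=3$.** Here $a=3\sigma+1$ and $Z^3-u\equiv(Z-u)^3$, so all ratios of roots lie in $1+3\mathbb Z_3$. By Lemma 7, all roots of $S_h$ lie in $1+3\mathbb Z_3$. Hence $\sigma=0$ and $a=1$. If $c=3$, then $3$ also divides $c-h$, so all roots of $S_{c-h}$ lie in $1+3\mathbb Z_3$ as well. This contradicts (2). Hence $c=1$.

Since $h_++h_-=c$, the last item shows that $h_+$ and $h_-$ are coprime. We can therefore write
$$h_+=Ax^3,\qquad h_-=By^3,\qquad Ax^3+By^3=c,$$
where $x,y$ are integers prime to $6$, the integers $A,B$ are positive, and
$$AB\in\{2,6\}\quad(c=1),\qquad\qquad AB\in\{2,10,14,70\}\quad(c=3).$$

If $7\mid A$, then $A/7\in\{1,2,5,10\}$ and $A/7\equiv\pm1\pmod7$, so $A=7$. The same holds for $B$. Also $x^3,y^3\equiv\pm1\pmod9$, so $c\equiv\pm A\pm B\pmod9$. This excludes $\{A,B\}=\{1,6\}$ for $c=1$, and $\{1,10\}$ and $\{2,7\}$ for $c=3$. The remaining pairs $\{A,B\}$ are
$$\{1,2\},\ \{2,3\}\quad(c=1),\qquad\qquad\{1,2\},\ \{2,5\},\ \{7,10\}\quad(c=3).$$

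Each of these equations has a solution with $|x|=|y|=1$, because
$$2-1=3-2=1,\qquad 2+1=5-2=10-7=3.$$
The exceptional solution $(4,-5)$ has an even coordinate, whereas our $x$ and $y$ are odd. So Nagell's theorem gives $|x|=|y|=1$, and $h_+=A$.

If $c=1$, this contradicts $h_+=d+4\ge7$. If $c=3$, then $h_+=d+6\ge9$, so $h_+=10$. But
$$S_{10}(X)=X^3-10X^2+24X-16=(X-2)(X^2-8X+8)$$
has the irrational roots $4\pm2\sqrt2$. ∎

**Proof of Theorem 1.** Let $m\ge6$, so that $n\ge3$. If all the $x_i^2$ were rational, then $S_{h_+}$ and $S_{h_-}$ would split over $\mathbb Q$. Proposition 8 gives $n\in\{3,5\}$, and Propositions 9 and 10 exclude these values. So some $x_i^2$ is irrational. By Lemma 5, there is no $m$-stiff configuration in $S^{d-1}$. ∎

## 7. Proof of Theorem 3

We return to the polynomial $T$ of (5), with $v=v_2$. We no longer assume that it splits. Facts (F1) and (F2) do not need that assumption. Call an edge of the Newton polygon of $T$ *steep* if its slope is at least $2$.

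**Lemma 11.** *If $n<2t_k$, there are at most $2\cdot3^k-1$ steep edges.*

*Proof.* Put $g_1=n+1$ and $g_2=1-b$. Neither lies in $\{1,\dots,n\}$, since $a_n\ne0$. By (5),
$$v(a_r)-v(a_{r-1})=v(r-g_1)+v(r-g_2)-v(r)\qquad(1\le r\le n). \tag{13}$$

Say that an edge from abscissa $r'$ to abscissa $r''$ *covers* the integers $r'+1,\dots,r''$. A *run* is a nonempty set of consecutive steep edges. A run covers an interval $I$ of $L$ consecutive integers, and we call $L$ its length.

Given a run, choose $r_j\in I$ maximizing $v(r-g_j)$, for $j=1,2$, and let $M_j$ be the maximum. The ultrametric inequality gives
$$v(r-g_j)\le v(r-r_j)\qquad(r\in I,\ r\ne r_j). \tag{14}$$
The product of $|r-r_j|$ over $r\in I\setminus\{r_j\}$ has the form $i!\,(L-1-i)!$, so it divides $(L-1)!$. Hence
$$\sum_{r\in I}v(r-g_j)\le M_j+v((L-1)!).$$
Also $\sum_{r\in I}v(r)\ge v(L!)\ge v((L-1)!)$.

Sum (13) over $I$. The run begins and ends at vertices, and all its slopes are at least $2$. So
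$$2L\le M_1+M_2+v((L-1)!)\le M_1+M_2+L-1.$$
Thus every run satisfies
$$L<M_1+M_2. \tag{15}$$

We show by induction on $k$ that a run of length $L<2t_k$ has at most $2\cdot3^k-1$ edges. For $k=0$ we have $L=1$, and the claim is clear.

Suppose $L<2t_{k+1}=2^{t_k+1}$. Delete the edges covering $r_1$ and $r_2$. At most three runs remain. Every $r$ that they cover satisfies $0<|r-r_j|<2^{t_k+1}$, so (14) gives $v(r-g_j)\le t_k$ for $j=1,2$. Applying (15) to each remaining run shows that its length is less than $2t_k$. The original run therefore has at most
$$2+3(2\cdot3^k-1)=2\cdot3^{k+1}-1$$
edges. This completes the induction.

Finally, the steep edges, if there are any, form a single run of length at most $n$. ∎

**Proof of Theorem 3.** Let $k=\log^*m$, so that $n<2t_k$. Embed $K$ in its completion $F$ at a prime above $2$. Let $e$ be the ramification index, $f$ the residue degree and $\pi$ a uniformizer of $F$. Then $ef\le D$.

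By (F1), the roots of $T$ in $F$ have valuations in $\frac1e\mathbb Z_{\ge0}$. There are $2e$ such values below $2$. By Lemma 11, at most $2\cdot3^k-1$ values that are at least $2$ occur. So the number of valuations that occur is at most
$$2e+2\cdot3^k-1\le3^{k+1}e.$$

Let $\pi^j\varepsilon$ and $\pi^j\varepsilon'$ be distinct roots in $F$, with $\varepsilon,\varepsilon'$ units. By (F2), $\varepsilon\not\equiv\varepsilon'\pmod{\pi^{e+1}}$. So each valuation is taken by at most $(2^f-1)2^{ef}$ roots in $F$. Since $e(2^f-1)\le2^{ef}-1$, the number $N$ of roots of $T$ in $K$ satisfies
$$N\le3^{k+1}(2^{ef}-1)2^{ef}<3^{k+1}4^D.$$

By Lemma 5, if $\lambda_i\in K$ and $x_i\ne0$, then $x_i^2\in K$. The corresponding root of $T$ is $x_i^{-2}/2$ if $h_+$ is even, and $(1-x_i^{-2})/2$ otherwise, so it lies in $K$. Each root of $T$ corresponds to two indices $i$, and at most one $x_i$ is zero. Hence
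$$\#\{i:\lambda_i\in K\}\le2N+1\le6\cdot4^D\cdot3^k .$$
Taking $K=\mathbb Q(\lambda_1,\dots,\lambda_m)$ gives $m\le6\cdot4^D\cdot3^{\log^*m}$, which proves the last assertion. ∎

## 8. Tight Euclidean designs

Let $\Sigma_1,\Sigma_2\subset\mathbb R^d$ be spheres about the origin with distinct radii $R_1,R_2>0$. Let $Y=Y_1\cup Y_2$, where $Y_j\subset\Sigma_j$ is finite and nonempty, and let $w$ be a positive weight function on $Y$. Let $\nu$ be the $O(d)$-invariant measure on $\Sigma_1\cup\Sigma_2$ that gives $\Sigma_j$ the mass $\sum_{y\in Y_j}w(y)$.

The pair $(Y,w)$ is a *Euclidean $(2m+1)$-design* if
$$\sum_{y\in Y}w(y)f(y)=\int f\,d\nu\qquad\text{for all polynomials $f$ with }\deg f\le2m+1. \tag{16}$$
Let $V$ be the space of restrictions to $\Sigma_1\cup\Sigma_2$ of polynomials $f$ of degree at most $m$ with $f(-x)=(-1)^mf(x)$. The design is *tight* if $|Y|=2\dim V$.

We use the known fact that, for $m\ge2$, such a tight design satisfies $Y=-Y$ and has $w$ constant on each $Y_j$. This follows from work of Möller and of Bannai, Bannai, Hirao and Sawa; see [BB11, Section 2]. The reduction below to $m$ inner products is due to Bannai and Bannai [BB11, BB14]. We include a short proof.

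**Proof of Corollary 4.** Write $t=2m+1$ with $m\ge6$, and suppose $(Y,w)$ is tight. Apply (16) to $(\|x\|^2-R_2^2)f(x)$ with $\deg f\le2m-1$. This shows that $R_1^{-1}Y_1$ is a spherical $(2m-1)$-design.

If $f\in V$ vanishes on $Y$, then (16) applied to $f^2$ gives $f=0$ in $V$. By tightness, evaluation at one point of each antipodal pair is therefore an isomorphism from $V$ to $\mathbb R^{|Y|/2}$. Fix $z\in Y_2$, and take $f\in V$ with $f(z)=1$ and $f=0$ on $Y\setminus\{\pm z\}$. By (16),
$$\int fg\,d\nu=2w(z)g(z)\qquad(g\in V). \tag{17}$$
This property determines $f$ in $V$, so $f$ is invariant under the stabilizer of $z$ in $O(d)$. Hence $f(x)=q(\langle x,z\rangle)$ on $\Sigma_1$, for a polynomial $q$ of degree at most $m$.

Suppose $q=0$. Then a polynomial of degree at most $m$ representing $f$ is divisible by $\|x\|^2-R_1^2$. So $f$ agrees on $\Sigma_2$ with a polynomial of degree at most $m-2$. Choose a homogeneous harmonic polynomial $g$ of degree $m$ with $g(z)\ne0$. Then the left side of (17) vanishes and the right side does not. Hence $q\ne0$.

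Since $f$ vanishes on $Y_1$, the inner products $\langle y,z\rangle$, $y\in Y_1$, take at most $m$ values. Thus $R_1^{-1}Y_1$ is $m$-stiff, contrary to Theorem 1. ∎
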